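\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ques}[theorem]{Open Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\kraj}{Kraj\'{\i}\v{c}ek}
\newcommand{\PA}{\ensuremath{{\sf PA}}}
\newcommand{\sot}{\ensuremath{{\sf S}^1_2}}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title[An Interpretation-Categorical Sentence]{A Finitely Axiomatised Interpretation-Categorical Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theory is interpretation categorical if each of its self-interpretations is definably isomorphic to the identity. By results of Visser and \kraj, no consistent, finitely axiomatised, sequential theory has this property. We show that, without sequentiality, there are finitely axiomatised examples of any strength. Every consistent c.e.\ extension of Peano Arithmetic has a finitely axiomatised $\Pi_1$-conservative extension that proves full induction and is interpretation categorical. Thus every consistent c.e.\ theory is interpretable in a single consistent sentence whose models interpret no models of that sentence other than themselves.
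\end{abstract}

\maketitle

\section{Introduction}

A first-order sentence with infinite models cannot determine its models up to isomorphism. It could still do so among the structures that those models can define. A theory is \emph{interpretation categorical}, or \emph{$\imath_1$-rigid}, if each of its self-interpretations is definably and provably isomorphic to the identity interpretation.

Pakhomov and Zapryagaev \cite{PZ} proved that Presburger Arithmetic is interpretation categorical. Engler and Zayton \cite{EZ} added real closed fields, algebraically closed fields and True Arithmetic. None of these theories is finitely axiomatisable. For axiomatised theories with coding, their results are negative: \PA\ is not interpretation categorical, and neither is any consistent extension of {\sf ZFC} in its own language.

Visser \cite{V26} found a general obstruction. An interpretation-categorical c.e.\ theory must be a \emph{\kraj-theory}: it proves a restricted inconsistency statement for itself in every interpretation of \sot. By a theorem of \kraj\ \cite{K87}, a consistent sequential \kraj-theory is not finitely axiomatisable. This leaves the question whether a single sentence that contains arithmetic can be interpretation categorical at all. We prove that it can, with no limit on its strength.

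\begin{theorem}\label{main}
Let $V$ be a consistent c.e.\ extension of \PA\ in the language of arithmetic. There is a consistent finitely axiomatised theory $A$, with a sort of numbers, that has the following properties.
\begin{enumerate}[a.]
\item $A$ is interpretation categorical. In fact, for every translation $K$ there is a formula $\eta$ such that $A$ proves: if $K$ defines a model of $A$, then $\eta$ is an isomorphism between the universe and that model.
\item $A$ proves $V$ for its numbers, and it proves induction on its numbers for all formulas of its language.
\item $A$ is $\Pi_1$-conservative over $V$.
\end{enumerate}
\end{theorem}

If $W$ is a consistent c.e.\ theory, then $\PA+{\sf con}(W)$ is consistent and interprets $W$, by \cite{Fef}. So we obtain:

\begin{cor}
Every consistent c.e.\ theory is interpretable in a consistent, finitely axiomatised, interpretation-categorical theory.
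\end{cor}

A model of $A$ consists of a model $M$ of arithmetic and a tower of Boolean algebras, one for each element of $M$. The first algebra is arithmetically defined, and each further algebra is a quotient of its predecessor. The standard part of the tower evaluates sentences of growing complexity, and this forces $M$ to satisfy $V$. The non-standard part is homogeneous and carries no information about $M$.

The theory also asserts that the existence of such a tower is inconsistent, so $M$ cannot build one on its own. An internal model of $A$ therefore has to use the ambient tower. A symmetry argument shows that it must use a literal copy. A growth argument shows that the copy fits in only one place.

\subsection{Contents}
Section~\ref{theory} defines $A$. Section~\ref{symm} studies the automorphisms of its models. In Section~\ref{charts} we find the literal copy, and in Section~\ref{proof} we finish the proof. Section~\ref{cons} draws some consequences.

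\subsection{Earlier Work}
Finite axiomatisation with extra predicates goes back to Kleene and to Craig and Vaught \cite{CV}. Hanf and Peretyat'kin \cite{Per} showed how a finite theory can run a computation whose late stages are invisible to short formulas. We use that idea, but not their constructions. Our quotients and invariants are modelled on the Tarski--Ershov analysis of Boolean algebras \cite[Section 5.5]{CK}. Coding the arithmetical hierarchy into iterated quotients of a Boolean algebra goes back to Feiner \cite{Fei}. The counting in Theorem~\ref{support} is in the spirit of Colcombet and L\"oding's analysis of interpreted power sets \cite{CL}. The argument against proper end-extensions in Section~\ref{proof} is a relative of Tennenbaum's Theorem.

\section{Basic Facts and Basic Definitions}

\subsection{Theories and Interpretations}
Signatures are finite. Translations and interpretations are parameter-free. They may be more-dimensional and piecewise, and they may send identity to a congruence. So the elements of the internal structure $K(\A)$ are \emph{imaginaries} of $\A$, i.e., classes of tuples under a definable equivalence relation. We use two sorts, which can be merged in the usual way.

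We freely use the basic theory of countable recursively saturated models \cite[Section 2.4]{CK}. Every complete theory has such a model, and elementarily equivalent members of a countable recursively saturated pair are isomorphic.

\subsection{Arithmetic}
We need three standard facts; see \cite{Fef,HP}.
\begin{enumerate}[F1.]
\item If $M\models\PA$ interprets a model of a sentence $B$, possibly with parameters, then $M\models{\sf con}(B)$.
\item If $M\models\PA$ interprets $M'\models\PA$, then recursion on the successor gives a definable embedding of $M$ onto an initial segment of $M'$.
\item A consistent finitely axiomatised theory whose numbers provably satisfy \PA\ does not prove its own consistency for those numbers.
\end{enumerate}

For $n\geq1$, we define a function $\ell_n$ in \PA. Let $\ell_n(0):=0$. Let $\ell_n(i+1)$ be the least $z>\ell_n(i)+1$ such that, for all $\Sigma_n$-formulas $\theta$ and all $x$, both at most $\ell_n(i)$, if $\exists y\,\theta(x,y)$, then $\exists y{<}z\,\theta(x,y)$. The graph of $\ell_n$ is $\Sigma_{n+1}$, uniformly in $n$. In a model of \PA, let $g$ be a total function that is $\Sigma_n$-definable with parameters. Then
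\begin{equation}\label{dom}
g(\ell_n(i))<\ell_n(i+1)\quad\text{for all sufficiently large }i.
\end{equation}

\section{The Theory}\label{theory}

\subsection{Towers}
A \emph{colour} is a pair $(k,v)$, with \emph{kind} $k\in\mathbb Z/3$ and \emph{value} $v\in\{0,1\}$. It is \emph{true} if $v=1$. We put:
\[S(k,1):=\{(k+1,0),(k+2,0),(k+2,1)\},\quad S(k,0):=S(k,1)\cup\{(k+1,1)\}.\]
The map $S$ is injective. The set $S(c)$ contains a true colour, and it contains colours of precisely the two kinds that differ from the kind of $c$. It has three elements iff $c$ is true. Finally, $S(k+1,0)\cup S(k+2,0)$ contains all six colours.

A \emph{coloured algebra} is a non-trivial atomic Boolean algebra with a colouring of its atoms. A set of atoms \emph{forms an element} if it is the set of all atoms below some element. An element is \emph{monochrome} if its atoms all have the same colour. The finite joins of monochrome elements make up an ideal $J(\B)$. This ideal is definable, since joins of six suffice.

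Let $\partial:\B\to\B^+$ be a surjective homomorphism between coloured algebras with kernel $J(\B)$. A colour $c$ is \emph{forced} in $a\in\B$ if some atom below $\partial a$ has a colour $c'$ with $c\in S(c')$. We call $\partial$ a \emph{step} if, for all $a$ and $c$:
\begin{itemize}
\item[(\dag)] $c$ is forced in $a$ iff the atoms of colour $c$ below $a$ do not form an element.
\end{itemize}
A forced colour occurs infinitely often. Since $S$ is injective, $\B^+$ and its colouring are definable from $\B$.

A \emph{tower} is a family of coloured algebras $\B_t$ with steps $\partial:\B_t\to\B_{t+1}$. We call $t$ the \emph{time} of the elements of $\B_t$. Let $a\in\B_t$ and let $x$ be an atom of $\B_{t+j}$, with $j\in\omega$. We say that $a$ \emph{contains} $x$ if $x\leq\partial^ja$, and that $a$ is a \emph{lift} of $x$ if $x=\partial^ja$.

A \emph{class} consists of all atoms of a given time and colour. We order the classes by putting $(t,c)\prec(t+j,c')$ iff $2\leq j<\omega$, or $j=1$ and $c\in S(c')$.

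\begin{lem}\label{poset}
\begin{enumerate}[a.]
\item If $a\in\B_t$ contains an atom of the class $Y'$, and $Y\prec Y'$ has time $\geq t$, then $a$ contains infinitely many atoms of $Y$.
\item At each time that is finitely many steps earlier, an atom $x$ has a \emph{clean} lift: one that contains, apart from $x$, only atoms from classes below the class of $x$.
\item Consider at least six pairwise incomparable classes whose times are at finite distances. Then these are the six classes of a single time.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Ad (a):} Use (\dag) and the fact that $S(k+1,0)\cup S(k+2,0)$ contains all colours.

\emph{Ad (b):} Lift one step, remove the colours that are not forced, and lift further in any way.

\emph{Ad (c):} Otherwise the classes occupy two consecutive times. A set $S(c)$ omits at most three colours, and a colour is omitted by at most three such sets. So there are three classes at each of the two times. But then the three later colours have the same set $S(c)$, which contradicts injectivity.
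\end{proof}

\subsection{The Tree}
From now on, $V$ is as in Theorem~\ref{main}. We take $\Pi_0$ to be $\Delta_0$, and we let $\Pi_{s+1}$ consist of the formulas $\forall y\,\neg\,\theta$ with $\theta\in\Pi_s$. Let $\bot_s$ be a trivially false $\Pi_s$-sentence. By padding, we find a primitive recursive sequence of $\Pi_s$-sentences $\alpha_s$ that axiomatises $V$ over $\mathrm I\Sigma_1$, with $\alpha_0,\alpha_1,\alpha_2$ trivially true.

We choose $\Pi_s$-formulas ${\sf lic}_s(x,\lambda)$, primitive recursively in $s$. For $s<3$, the formula says that $\lambda$ is even. For $s\geq3$, it is a normal form, over $\mathrm I\Sigma_1$, of
\[\alpha_s\wedge\exists i\;\lambda=\ell_{s-2}(\langle x,i\rangle),\]
where the second conjunct is written as a $\Sigma_{s-1}$-formula.

In $\mathrm I\Sigma_1$ we define a tree. Its root has level $\infty$. Every other node has a \emph{level} $s$, a \emph{kind}, and a \emph{condition}, which is a $\Pi_s$-sentence. For each $s$, the root has one child of level $s$, with kind $0$ and condition $\bot_s$. Nodes of level $0$ are leaves. A node $x$ of level $s+1$, with kind $k$ and condition $\forall y\,\neg\,\theta(y)$, has the following children, all of level $s$.
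\begin{itemize}
\item Its \emph{witness children} have kind $k+1$. For each $y$, there are unboundedly many with condition $\theta(\underline y)$. There are also unboundedly many with condition $\bot_s$.
\item Its \emph{licence children} have kind $k+2$. For each $\lambda$, there are precisely $\lambda$ of them with condition ${\sf lic}_s(\underline x,\underline\lambda)$. We call $\lambda$ their \emph{stage}.
\end{itemize}
We code nodes by their paths from the root, in such a way that all these data are primitive recursive and a licence child is at least as large as its stage. The \emph{cone} of a node consists of the node and its descendants.

Consider a coded set $F$ of nodes that contains the root and is closed under parents, and a coded subset $F_1\subseteq F$. The pair $(F,F_1)$ describes the set of all nodes whose nearest ancestor-or-self in $F$ lies in $F_1$. The sets so described form a Boolean algebra $\T_0$, which contains every union of boundedly many cones. We will use two immediate properties of its elements $a$.
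\begin{enumerate}[T1.]
\item If $x\in a$, then $a$ includes the cones of all but boundedly many children of $x$.
\item If $x\in a$ and the parent of $x$ is not in $a$, then $x\in F$. So $x$ is below every code of $a$.
\end{enumerate}
Let $\T_s$ be the algebra of restrictions of these sets to the nodes of level $\geq s$. It is atomic, and its atoms are the nodes of level $s$. We colour each atom of $\T_0$ with its kind and the truth value of its condition.

\subsection{The Axioms}
The theory $A^-$ has a sort of numbers and a second sort. Its axioms say the following.
\begin{itemize}
\item The numbers satisfy $\mathrm I\Sigma_1$.
\item A predicate singles out the \emph{times}. These form a non-empty initial segment of the numbers that is closed under successor.
\item The second sort is the disjoint union of a tower $(\B_t)$ indexed by the times.
\item A further relation gives an isomorphism of coloured algebras $\T_0\to\B_0$.
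\end{itemize}
Each relation symbol holds only in the places just described. This takes finitely many axioms. We define:
\[A:=A^-+\text{`every number is a time'}+{\sf incon}(A^-).\]
We call a node \emph{true} if the tower gives it a true colour.

\begin{lem}\label{eval}
Consider a model of $A^-$ with numbers $M'$, and a time $t$. Suppose that $t$ is standard, or that $M'$ and the tower up to time $t$ are interpreted in a model $M$ of \PA\ that is definably an initial segment of $M'$ containing $t$. Then the following hold for all $s\leq t$.
\begin{enumerate}[a.]
\item The composite map $\T_0\to\B_s$ identifies $\B_s$ with $\T_s$, and every node of level $s$ receives a colour of its own kind.
\item Nodes of level $s$ with the same condition have the same value. For standard $s$, this is the truth value of the condition.
\item If $s>0$, a node of level $s$ is true iff it has no true witness child. It has unboundedly many true licence children.
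\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $s$. In the second case this is induction in $M$, where the composite maps are definable by recursion. Assume (a) and (b) for $s<t$.

Suppose $a\in\T_s$ has no node above level $s$. By T2, it is a bounded set of nodes. So it is the join of three elements, each with atoms of one kind only. The image of such an element has no atom, since an atom forces two kinds. So $\partial a=0$. If $a$ does have a higher node, it has a node of level $s+1$. However we split $a$ into six parts, the part containing that node has atoms of two kinds, by T1. So $\partial a\neq0$. Thus $\B_{s+1}$ is $\T_{s+1}$.

Let $x$ have level $s+1$ and kind $k$. Its cone has no atoms of kind $k$, so its colour has kind $k$. If $x$ has a true witness child, it has unboundedly many, by (b). These do not form an element, since monochrome elements are bounded. By (\dag), $x$ is true iff it has no true witness child. This also gives (b) for $s+1$. Finally, $(k+2,1)$ is forced in the cone of $x$, even after we remove the cones of boundedly many children.
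\end{proof}

\begin{lem}\label{exist}
$A^-$ proves $V$ for its numbers. Every model of $V$ is the number part of a model of $A^-$ in which all numbers are times.
\end{lem}

\begin{proof}
For each standard $s$, some licence child of level $s$ is true, by Lemma~\ref{eval}. So $\alpha_s$ holds.

Let $M\models V$. Colour each node of standard level with its kind and the truth value of its condition. A node of level $s+1$ with colour $c$ then has unboundedly many children of each colour in $S(c)$, and no others. We check that restriction $\T_s\to\T_{s+1}$ is a step. Bounded sets of atoms split by colour, by induction in $M$. Elements with a higher node are not in $J(\T_s)$, as above. So the kernel is right.

If $c$ is forced in $a$, then $a$ contains unboundedly many children of colour $c$ of a single node. By T1, an element containing these also contains atoms of another colour. If $c$ is not forced in $a$, the atoms of colour $c$ in $a$ have their parents outside $a$. By T2, they form an element. This proves (\dag).

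We have built a tower indexed by $\omega$. An ultrapower of it contains a tower indexed by $\mathbb Z$. We put a copy of the latter on each non-standard $\mathbb Z$-chain of $M$.
\end{proof}

\begin{cor}\label{conserv}
$A$ is $\Pi_1$-conservative over $V$. In particular, it is consistent.
\end{cor}

\begin{proof}
Suppose $A$ proves the $\Pi_1$-sentence $\pi$. By Lemma~\ref{exist}, $V+\neg\,\pi\vdash{\sf con}(A^-)$. By provable $\Sigma_1$-completeness, $A^-+\neg\,\pi$ then proves its own consistency. So it is inconsistent, by F3. Lemma~\ref{exist} now gives $V\vdash\pi$.
\end{proof}

The licence children serve a second purpose: the true ones are sparse.

\begin{lem}\label{sparse}
In a model of $A$ with numbers $M$, let $x$ be a node of standard level $s+1\geq4$. No $M$-definable sequence $(z_i)_{i\in M}$ of distinct true licence children of $x$ is bounded by a $\Sigma_{s-2}$-definable function of $i$.
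\end{lem}

\begin{proof}
Let $n:=s-2$ and suppose $z_i\leq g(i)$. The stages of the $z_i$ are values of $\ell_n$. At most $\ell_n(m)^2$ children have stage $\leq\ell_n(m)$. So $\ell_n(m+1)\leq\max\{g(i)\mid i\leq\ell_n(m)^2\}$, for all $m$. If $g$ is $\Sigma_n$, this contradicts \eqref{dom}.
\end{proof}

\section{Symmetries}\label{symm}

\subsection{Homogeneity}
Consider a model of $A$. A \emph{galaxy} is a non-standard $\mathbb Z$-chain of times. A \emph{point} is an atom of non-standard time. An element is \emph{large} if $\partial^ja\neq0$ for all $j\in\omega$. It is \emph{generic} if both it and its complement are large.

Let $\vec a$ be a tuple of elements with times in one galaxy, and let $t$ be in that galaxy. Take the entries of time $\leq t$ and map them to $\B_t$. The meets obtained by choosing each of these images or its complement are the \emph{cells} of $\vec a$ at time $t$. The \emph{counts} of $\vec a$ are the numbers, in $\omega\cup\{\infty\}$, of points of each colour in each cell at each time.

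If $\partial^2a\neq0$, then $a$ has infinitely many atoms of every colour. So the counts of a tuple are described by finitely many data, and they can be expressed by a recursive set of formulas.

\begin{lem}\label{homog}
Take two galaxies in countable recursively saturated models of $A$, matched by a successor-preserving bijection. If tuples $\vec a$ and $\vec a\,'$ over these galaxies have the same counts, then some isomorphism of the two towers sends $\vec a$ to $\vec a\,'$.
\end{lem}

\begin{proof}
Counts determine atomic formulas. So, by back-and-forth, it is enough to match one more element $b$. By recursive saturation, we need only match the counts up to an arbitrarily late time $H$, truncated at an arbitrary $\rho\geq1$.

Take $H$ so late that all non-zero cells of $\vec a,b$ at time $H$ are large. We choose $b'$ at time $H$ so that the corresponding cells of $\vec a\,',b'$ have non-zero image under $\partial^2$, and the other cells are zero. This is possible, since any lift of a much later atom splits a large element suitably. The counts at time $H$ now agree.

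We descend to the time of $b$, writing $b$ also for its images. Suppose $b'$ has the right truncated counts at time $t+1$, and lift it to time $t$. Let $a,a'$ be corresponding cells of $\vec a,\vec a\,'$ at time $t$, and let $c$ be a colour. Then $c$ is forced in $a\wedge b$ iff it is forced in $a'\wedge b'$, and likewise for $a\setminus b$ and $a'\setminus b'$. Where $c$ is forced, both counts are $\infty$. Where it is not, the atoms of colour $c$ form an element of the kernel. We can move that element, and any finite set of atoms, into or out of $b'$ without changing $\partial b'$. Since $a$ and $a'$ have equally many atoms of colour $c$, such moves produce the right truncated counts.
\end{proof}

\begin{cor}\label{reduce}
Every formula whose free variables range over numbers is equivalent in $A$ to an arithmetical formula. Hence $A$ proves full induction.
\end{cor}

\begin{proof}
Any isomorphism between the number parts of two countable recursively saturated models of $A$ extends to the models. Use Lemma~\ref{eval} at standard times and Lemma~\ref{homog} on each galaxy. By passing to a recursively saturated pair, we see that the type of a tuple of numbers is determined by its arithmetical type. Compactness gives the first claim. Parameter-free induction follows, and this implies induction with parameters in the usual way.
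\end{proof}

Until the end of Section~\ref{proof}, we fix a countable recursively saturated model $\A$ of $A$, with numbers $M$. Let $G$ be the group of automorphisms of $\A$ that fix $M$ pointwise. We write $G_e$ for the stabiliser of $e$. The words \emph{fixed} and \emph{moved} refer to $G$.

Elements of standard time are definable over $M$. So $G$ is the product of the automorphism groups of the towers over the galaxies. By Lemma~\ref{homog}, the orbit of a tuple is determined by its fixed entries, its times and its counts. In particular, two tuples of distinct points with matching classes are conjugate.

\begin{lem}\label{tools}
\begin{enumerate}[a.]
\item A fixed imaginary is definable over $M$. A structure that is definable over $M$ and consists of fixed imaginaries is definably isomorphic to a structure interpreted in $M$.
\item If $x$ is a point and $G_e=G_x$, then some injective partial function on atoms, definable over $M$, sends $x$ to $e$.
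\item For each formula $\chi(\vec a,\vec v)$ there is a $\rho\in\omega$ with the following property. For non-standard $h$, for $\vec a$ in $\B_h$ and for fixed $\vec v$, the truth of $\chi(\vec a,\vec v)$ depends only on the counts, truncated at $\rho$ and at times $h,\dots,h+\rho$, of $\vec a$ together with the entries of $\vec v$ whose time is within $\rho$ of $h$.
\item For each $d$ there is an $R$ such that, for every $d$-tuple $\vec v$, at most $R$ points have a $G_{\vec v}$-orbit of size at most $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Each orbit is the set of realisations of a recursive type over finitely many numbers.

\emph{Ad (a) and (b):} The type of a representative of $e$, or of a representative together with $x$, implies the required uniqueness statements. By recursive saturation, so does a finite part of it. For the second half of (a), recursive saturation shows that finitely many definable functions on $M$ cover the structure. Now apply Corollary~\ref{reduce}.

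\emph{Ad (c):} Otherwise recursive saturation gives $h,\vec v,\vec a,\vec a\,'$ such that $\vec a,\vec v$ and $\vec a\,',\vec v$ have the same counts but disagree on $\chi$. These tuples are conjugate.

\emph{Ad (d):} The orbit of a point consists of the points of its class in its cell. The times of the entries of $\vec v$ give at most $d$ stretches on which there are non-trivial cells. On each stretch there are at most $2^d$ cells, and each has finite non-zero counts at no more than two times.
\end{proof}

We say that a class is \emph{infinite in} $a$ if $a$ contains infinitely many of its points.

\begin{lem}\label{split}
Let $h$ be non-standard and $a\in\B_h$. Let $D$ be a set of classes that are infinite in $a$, closed downwards among the classes of time $\geq h$. There is a $d\leq a$ in which the classes in $D$ are infinite and no other class occurs, such that $a\setminus d$ contains as many points of each class as $a$. In particular, a large element splits into two large ones.
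\end{lem}

\begin{proof}
The set $D$ is finite or consists of all classes from time $h$ on. So the requirements form a recursive type. To satisfy finitely many of them, choose enough points of $a$ from classes in $D$, and reserve enough other points for $a\setminus d$. Let $d$ be the join of clean lifts of the chosen points, shrunk so as to lie below $a$ and to avoid the reserved points.
\end{proof}

\subsection{Sets that Code their Finite Subsets}

\begin{theorem}\label{support}
Let $X$ be a set of imaginaries and $(X_{\vec v})$ a family of subsets of $X$ indexed by $d$-tuples, both definable over $M$. Suppose every finite subset of $X$ occurs in the family. Then each moved $e\in X$ has the same stabiliser as a unique point $b(e)$. The moved elements of $X$ make up at most $R$ orbits, with $R$ as in Lemma~\ref{tools}(d).
\end{theorem}

We call $b(e)$ the \emph{base} of $e$.

\begin{proof}
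Lift the entries of a representative of $e$ to a common time in each galaxy. We see that $e$ is definable over $M$ from finitely many partitions of $1$, one for each galaxy involved. Let $E$ consist of the points $x$ such that the part containing $x$ has only finitely many points of the class of $x$. This set is finite.

We first show that every $g\in G$ that fixes $E$ pointwise fixes $e$. We may assume that $g$ acts on one galaxy only. Write $e=f(\vec a)$, where $\vec a=(a_1,\dots,a_m)$ is the partition for that galaxy and $f$ is definable from $M$ and the other partitions.

\step{Transfers.} Let $i\neq j$ and $d\leq a_i$. Suppose each class occurring in $d$ is infinite in $a_i\setminus d$ and in $a_j$. Transferring $d$ from $a_i$ to $a_j$ preserves the counts. We claim that it preserves the value of $f$.

Assume first that each class occurring in $d$ is infinite in $d$. By Lemma~\ref{split}, there are disjoint $d_1=d,d_2,\dots,d_N\leq a_i$, each with as many points of every class as $d$, whose removal does not change the numbers of points in $a_i$. For $I\subseteq\{1,\dots,N\}$, let $\vec a_I$ result from transferring the $d_l$ with $l\in I$. The counts, and hence the orbit, of the pair $\vec a_I,\vec a_{I'}$ depend only on which of $I\setminus I'$ and $I'\setminus I$ are empty.

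Suppose the transfer changes $f$. Then $f(\vec a_I)\neq f(\vec a_{I'})$ whenever $I\subsetneq I'$. The same holds for incomparable $I,I'$, since otherwise $f(\vec a_{\{1\}})=f(\vec a_{\{3\}})=f(\vec a_{\{1,2\}})$. So we have $2^N$ elements of $X$, on which the $X_{\vec v}$ cut out $2^{2^N}$ subsets.

Apply Lemma~\ref{tools}(c) to the formula $f(\vec a)\in X_{\vec v}$. For given $\vec v$, whether $f(\vec a_I)\in X_{\vec v}$ is a function of boundedly many truncated counts, and there are boundedly many such functions. These counts are determined by $I$ and by the corresponding truncated counts for $\vec v$ inside each of $N+m$ pieces: the $d_l$, the rest of $a_i$, and the other parts. So at most $C^N$ subsets are cut out, for a constant $C$. For large $N$ this is a contradiction.

For general $d$, use Lemma~\ref{split} to find $d'\leq a_i\setminus d$ in which precisely the classes occurring in $d$ occur, each infinitely often, while these classes remain infinite in the rest of $a_i$. Transfer $d\vee d'$, and then transfer $d'$ back.

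\step{Finite support.} For $i\neq j$, let $c_{ij}:=a_i\wedge ga_j$. Since $g$ fixes $E$, each class occurring in $c_{ij}$ is infinite in both $a_i$ and $a_j$. Split each $c_{ij}$ into two halves, so that every class that is infinite in $c_{ij}$ is infinite in both halves. Transfer all the first halves, and then all the second halves. In the first round the unmoved halves keep the infinite classes of each part infinite. In the second round the halves already received do so. Thus we pass from $\vec a$ to $g\vec a$ by transfers of the kind just treated, and $ge=e$.

\step{One point suffices.} Call a finite set of points a \emph{support} of $e$ if its pointwise stabiliser fixes $e$. Tuples of distinct points with matching classes are conjugate. So, by the usual argument for symmetric groups, the intersection of two supports is a support. Hence $e$ has a least support, which depends equivariantly on $e$.

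Suppose the least support contains two points $x,y$. Replace them by fresh points $x_i,y_j$ of the same classes, for $1\leq i,j\leq n$. This gives distinct conjugates $e_{ij}$ of $e$. Let $X_{\vec v}=\{e_{ij}\mid i\leq j\}$. The group $G_{\vec v}$ preserves the number of members of $X_{\vec v}$ in whose least support a point lies. This number is $n-i+1$ for $x_i$, it is $j$ for $y_j$, and it exceeds $n$ for the remaining points of the support. So every $x_i$ has an orbit of size at most $2$. For large $n$ this contradicts Lemma~\ref{tools}(d). So a moved $e$ has a one-point least support $\{b(e)\}$, and $G_e=G_{b(e)}$. Distinct points have distinct stabilisers.

Finally, from $n$ distinct orbits choose moved elements with distinct bases, and let $X_{\vec v}$ be the set of these elements. Then $G_{\vec v}$ fixes each of them, and hence each base. So $n\leq R$.
\end{proof}

\section{Charts}\label{charts}

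Let $K$ be a translation such that $\A':=K(\A)$ is a model of $A$. We write $M'$, $\B'_t$ and $\T'_s$ for its numbers and its algebras. The group $G$ acts on $\A'$ by automorphisms.

Theorem~\ref{support} applies to $M'$, by binary coding. Suppose $e\in M'$ is moved. An automorphism that swaps $b(e)$ with another point swaps $e$ with another element of $M'$. This is impossible in a linear order. So $M'$ is fixed pointwise. By Lemma~\ref{tools}(a) and F2, it is interpreted in $M$, and we may identify $M$ with an initial segment of $M'$.

Theorem~\ref{support} also applies to the atoms of each $\B'_t$, with a single bound $R$. So every atom of $\A'$ is definable over $M$ or is in the range of a function as in Lemma~\ref{tools}(b). By recursive saturation, finitely many formulas, with varying parameters from $M$, suffice for all atoms. Let ${\sf base}(e,x)$ say that one of the injective functions given by these formulas sends the atom $x$ to $e$. If $x$ is a point, then ${\sf base}(e,x)$ holds iff $x=b(e)$.

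Let $t,h\in M$. A \emph{chart from $t$ to $h$} is an element $u\in\B'_t$ with the following property. Between the atoms below $u$ and the atoms of $\B_h$, the relation {\sf base} is the restriction of an isomorphism $\phi:\B'_t{\restriction}u\to\B_h$, and two atoms have the same colour iff their images do. Since the algebras are atomic, $\phi$ is definable from $u$, and being a chart is a first-order property.

The map $\phi$ respects monochrome elements. By (\dag), it induces isomorphisms
\[\phi_j:\B'_{t+j}{\restriction}\partial^ju\to\B_{h+j}\qquad(j\in\omega)\]
that again respect sameness of colour. For $j\geq1$ they preserve values, since the value of $c$ can be read off from the size of $S(c)$.

\begin{lem}\label{persist}
There is a standard $L$ such that, whenever $u$ is a chart from $t$ to $h\geq L$, the element $\partial u$ is a chart from $t+1$ to $h+1$ with isomorphism $\phi_1$.
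\end{lem}

\begin{proof}
By full induction, it suffices to prove this for non-standard $h$. Let $e\leq\partial u$ be an atom and $x:=\phi_1(e)$. Suppose $gx\neq x$. Choose a lift $a\in\B_h$ of $x$ with $a\wedge ga=0$. Then $w:=\phi^{-1}(a)$ is a lift of $e$. An atom below $w\wedge gw$ would have its base below $a\wedge ga$. So $w\wedge gw=0$, and $ge\neq e$. Thus $G_e\subseteq G_x$. It follows that $e$ is moved and $b(e)=x$.
\end{proof}

\begin{theorem}\label{copy}
Let $t\in M$. If some element of $\B'_t$ is moved, there is a chart from a time $\leq t$ to a non-standard time.
\end{theorem}

\begin{proof}
The algebra $\B'_0$ is fixed pointwise, and hence so are its quotients. So $t$ is non-standard. In this proof, an \emph{orbit} is an orbit of moved atoms of $\A'$ of time $t-j$, for some $j\in\omega$. There is an orbit of time $t$, and there are at most $R$ of each time. The map $b$ is a bijection from an orbit $O$ onto a class $Y(O)$ of $\A$.

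Put $O\prec O'$ if $O$ is earlier than $O'$ and every element of the time of $O$ that contains a member of $O'$ contains a member of $O$. This relation is transitive.

Let $u$ have the time of $O$. A \emph{trace} of $u$ on $O$ is an element $a$, of the time of $Y(O)$, such that $y\leq u$ iff $b(y)\leq a$, for all $y\in O$. Traces exist, since whether $y\leq u$ depends only on the cell of $b(y)$ with respect to a representative of $u$.

\step{Claim 1. At each earlier time, an atom $y\in O'$ has a lift all of whose atoms lie in orbits $O\prec O'$.}

Take a lift $u$ and a $g$ with $gy\neq y$. Then $u\setminus gu$ is a lift of $y$ that has no fixed atoms. It is also disjoint from its image under $g$. Now shrink it so as to avoid the finitely many orbits of that time that are not below $O'$.

\step{Claim 2. If $O\prec O'$, then $Y(O)\prec Y(O')$. Moreover, if $y\in O'$ and $a$ is a trace of $u$ on $O$, then $u$ contains $y$ iff $a$ contains $b(y)$.}

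Let $Y:=Y(O)$ have time $h$, and let $x:=b(y)$. Let $\mathcal F$ consist of the sets $\{b(z)\mid z\in O,\ z\leq u\}$, where $u$ contains $y$. This family of non-empty subsets of $Y$ is closed under intersections and invariant under $G_x$. By the proof of Claim~1, some member is disjoint from one of its conjugates. Let it be given by the trace $a_0$. Then the complement of $a_0$ is large.

If $x$ lies in the galaxy of $h$ at a time $\geq h$, let $p\in\B_h$ be any lift of $x$. Otherwise let $p:=0$. Split the complement of $a_0\vee p$ into large elements $q_1,q_2$. By Lemma~\ref{homog}, some $g\in G_x$ fixes $p$ and swaps $(a_0\setminus p)\vee q_1$ with $q_2$. Then $a_0\wedge ga_0\leq p$. So some member of $\mathcal F$ lies below $p$.

Hence $p\neq0$. If $x$ had time $h$, then $p=x$, and a single atom of $O$ would lie below every $u$ containing $y$. This is absurd, since we can remove that atom from $u$. So $x$ is later than $h$, and every lift of $x$ meets $Y$. A clean lift shows that $Y\prec Y(O')$.

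If $u$ contains $y$, then $a$ meets every member of $\mathcal F$, hence every lift of $x$. So $a$ contains $x$. For the converse, take complements.

\step{Claim 3. Suppose $O_0\prec O$ and $O_0\prec O'$. Then $O=O'$ iff $Y(O)=Y(O')$, and $O\prec O'$ iff $Y(O)\prec Y(O')$.}

Suppose $O\neq O'$ and $Y(O)\preceq Y(O')$. Let $u$, of the time of $O_0$, contain $y\in O'$. Its trace on $O_0$ contains $b(y)$, and hence a point of $Y(O)$. By Claim~2, $u$ contains a member of $O$. Taking for $u$ a lift of $y$, we see that $O$ is earlier than $O'$. It follows that $O\prec O'$. Together with Claim~2, this proves the claim.

\step{Sheets.} By Claim~1, each orbit starts an infinite descending chain of orbits with consecutive times. A \emph{sheet} is the set of all orbits that lie above some member of such a chain. Sheets are closed upwards. By Claim~3, $Y$ is an order-embedding on each sheet, with values in one galaxy.

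Suppose two sheets share orbits of arbitrarily early times. Let $O$ be in one of them. Some shared orbit $Q$ is earlier than $O$ and has $Y(Q)$ comparable with $Y(O)$, since only finitely many classes of the galaxy are incomparable with $Y(O)$. So $Q\prec O$, and $O$ is in the other sheet too. Thus distinct sheets are disjoint at all sufficiently early times. Each sheet is present at all sufficiently early times, so there are at most $R$ sheets.

Fix a sheet $\Sigma$. At all early enough times the sheets are pairwise disjoint. There $\Sigma$ is also closed downwards, since every orbit belongs to a sheet and sheets are closed upwards. By Claim~1 and Lemma~\ref{poset}(a), it has orbits of all six colours at each early enough time $s$. These are pairwise incomparable. By Lemma~\ref{poset}(c), there are precisely six of them, and $b$ maps their union $\Sigma_s$ bijectively onto the atoms of a single algebra $\B_{h(s)}$, respecting sameness of colour.

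Among the orbits of $\Sigma$ at times $s$ and $s+1$, some pairs are comparable, while pairs of the same colour are not. So $h(s+1)=h(s)+1$. Fix $t_1$ such that all this holds up to time $t_1+2$.

\step{Claim 4. For $s\leq t_1$ and $u\in\B'_s$, the set $W:=\{b(y)\mid y\in\Sigma_s,\ y\leq u\}$ forms an element $\phi(u)$.}

Take the cells, at time $h(s)$, of a representative of $u$. Membership in $W$ depends only on cell and colour. We refine the cells into pieces $q$ such that $q$ is monochrome, or $q$ contains a point $x$, one or two steps later, whose class is above the classes of all atoms of $q$. A cell with non-zero image under $\partial^2$ already has this form. For any other cell, split its image under $\partial$ into monochrome parts, lift this splitting, and split off the colours that are not forced.

For a piece of the second type, write $x=b(y)$ with $y$ in an orbit of $\Sigma$. By Claims~2 and~3, the atoms of $q$ of any given colour are in $W$ iff $u$ contains $y$. So $W$ consists of the atoms of a join of pieces.

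\step{The chart.} Call $a\in\B_{h(s)}$ \emph{realised} if $\{y\in\Sigma_s\mid b(y)\leq a\}$ forms an element of $\B'_s$. The map $b^{-1}$ is given by six of the functions used to define {\sf base}. So being realised is expressed by one formula, the same for all $s$, with parameters from $M$. Let $\rho$ be given for this formula by Lemma~\ref{tools}(c).

Put $s:=t_1-\rho-2$. By Claim~1, an atom $y\in\Sigma_{t_1}$ has a lift $u\in\B'_s$ with all its atoms in $\Sigma_s$. Then $\phi(u)$ is realised. By Claim~2, it contains $b(y)$, and its complement contains the other points of that class. So the first $\rho+1$ levels of its counts are those of a generic element. Hence every generic element is realised.

It follows that $1$ is realised, by an element $u_1$ whose atoms are precisely $\Sigma_s$. The homomorphism $\phi$ is injective below $u_1$, and its image contains all generic elements. These generate $\B_{h(s)}$: if the complement of $a$ splits into large $q_1,q_2,q_3$, then $a=(a\vee q_1)\wedge(a\vee q_2)$. So $u_1$ is a chart.
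\end{proof}

\section{Proof of the Main Theorem}\label{proof}

Parts (b) and (c) of Theorem~\ref{main} follow from Lemma~\ref{exist} and Corollaries~\ref{conserv} and~\ref{reduce}. For (a), we show that $\A'$ is isomorphic to $\A$ by a map that is definable without parameters.

\subsection{The First Chart}
Let $L$ be as in Lemma~\ref{persist}. Suppose there is no chart to any time $\geq L$. By Theorem~\ref{copy}, each $\B'_t$ with $t\in M$ is fixed pointwise. These algebras, together with $M'$, form a model of $A^-$ whose times are the elements of $M$. By Lemma~\ref{tools}(a), this model is interpreted in $M$. By F1, $M\models{\sf con}(A^-)$, which contradicts the last axiom of $A$.

So, by full induction, there is a least $t_0\in M$ with a chart $u$ from $t_0$ to some $h\geq L$. Let $\phi$ be its isomorphism. By Theorem~\ref{copy}, the $\B'_t$ with $t<t_0$ are fixed pointwise. So is $\B'_{t_0}$, which is $\B'_0$ or a quotient of its predecessor. Hence $\B_h$ is fixed pointwise, and $h$ is standard.

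The tower of $\A'$ up to time $t_0$ is interpreted in $M$. So is the tower up to $t_0+j$, for each $j\in\omega$. By Lemma~\ref{eval}, we may regard $\phi$ as an $M$-definable isomorphism from $\T'_{t_0}{\restriction}u$ to $\T_h$.

For $a\in\T'_0$, let $F(a)$ be the least code of an element of $\T_0$ that represents $\phi(a\wedge u)$. Choose a standard $k$ such that $F$, its analogue for $\phi^{-1}$, and the operations on the nodes and cones of $M'$ are $\Sigma_k$-definable in $M$, with parameters. What matters is that $k$ does not depend on $j$. If $\phi_j$ sends the node $z'$ to the node $z$, then $z$ is the only node of maximal level in the element coded by $F({\sf cone}(z'))$. So T2 gives:
\begin{equation}\label{bound}
z\leq F({\sf cone}(z')).
\end{equation}

Take a standard $j\geq k+3$ and put $s:=h+j$. Let $x$ be any true node of level $s+1$ in $M$. Then $x':=\phi_{j+1}^{-1}(x)$ is a true node of level $t_0+j+1$ in $M'$. The element $\phi^{-1}({\sf cone}(x))$ contains $x'$. By T1, $\phi_j$ sends all but boundedly many children of $x'$ to children of $x$, and it preserves their values. By Lemma~\ref{eval}(c), the true children of $x$ and of $x'$ are licence children.

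\subsection{The Numbers Are the Same}
Suppose $M'\neq M$. By Lemma~\ref{eval}(c), $x'$ has a true licence child whose stage $\lambda$ lies above $M$ and above the boundedly many exceptions. All $\lambda$ children of that stage have the same condition, so they are all true. Those numbered by the $i\in M$ are sent to distinct true licence children $z_i$ of $x$. By \eqref{bound}, the $z_i$ are bounded by a $\Sigma_k$-function of $i$. This contradicts Lemma~\ref{sparse}. So $M'=M$, and the two models have the same tree.

Next, $t_0$ is standard. Otherwise the tower of $\A'$ up to $t_0$ would give a single arithmetical definition of the true nodes of all standard levels. Enumerating the true licence children of a node of high standard level would then contradict Lemma~\ref{sparse}.

\subsection{The Chart Is the Identity}
The situation is now symmetric. Apart from boundedly many exceptions, $\phi_j$ matches the true children of $x'$ with the true children of $x$, and \eqref{bound} holds in both directions. Put $n:=h+j-2$ and $n':=t_0+j-2$. Both exceed $k$. The stages of these children are the numbers $\ell_{n'}(\langle x',i\rangle)$ and $\ell_n(\langle x,i\rangle)$, respectively.

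Suppose $n'<n$. Then a $\Sigma_{n'+1}$-function enumerates unboundedly many true children of $x'$. Their images are bounded by a $\Sigma_n$-function, which contradicts Lemma~\ref{sparse}. The case $n<n'$ is excluded in the same way. So $t_0=h$.

The stages of two matched true children are now values of $\ell_n$, and each is bounded by a fixed $\Sigma_k$-function of the other. By \eqref{dom}, the two stages are equal once they are large enough. So $\langle x,i\rangle=\langle x',i'\rangle$ for some $i,i'$, and $x=x'$.

Thus $\phi_{j+1}^{-1}$ fixes every true node of level $s+1$. For $a\in\T_{s+1}$, the elements $a$ and $\phi_{j+1}^{-1}(a)$ therefore have the same true atoms. Every $S(c)$ contains a true colour, so their symmetric difference is in the kernel of $\partial$. It follows that $\partial^{j+2}u=1$ and that $\phi_{j+2}$ is the identity on $\T_{s+2}$.

\subsection{The Isomorphism}
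By Lemma~\ref{persist}, $1$ is a chart from $s+2$ to $s+2$ whose isomorphism is the identity on $\T_{s+2}$. We apply Lemma~\ref{persist} and induction in $\A$. For every $t\geq s+2$, the formula {\sf base} defines a colour-preserving isomorphism $\B'_t\to\B_t$, and these isomorphisms commute with $\partial$. At the finitely many earlier times, we use the identifications of both algebras with $\T_t$. Together with the identification of $M'$ with $M$, this gives an isomorphism $\A'\to\A$ that is definable without parameters.

Finally, let $K$ be any translation. Every completion of $A$ that says that $K$ defines a model of $A$ has a countable recursively saturated model. So it proves, for some formula, that this formula is an isomorphism between the universe and the internal model. By compactness, finitely many formulas suffice. We combine them by cases into a single $\eta$. This completes the proof of Theorem~\ref{main}.\qed

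\section{Consequences}\label{cons}

An \emph{Orey sentence} of a theory $U$ is a sentence $\psi$ such that $U$ interprets both $U+\psi$ and $U+\neg\,\psi$.

\begin{cor}
Let $A$ be as in Theorem~\ref{main}.
\begin{enumerate}[a.]
\item Every extension of $A$ in the same language is interpretation categorical. No consistent one has an Orey sentence.
\item $A$ is a consistent, finitely axiomatised \kraj-theory that interprets \PA. It does not interpret \sot\ faithfully.
\end{enumerate}
\end{cor}

\begin{proof}
\emph{Ad (a):} The first claim is immediate from Theorem~\ref{main}(a); see also the preservation lemma in \cite[Section 2]{EZ}. An interpretation-categorical theory that interprets itself plus $\psi$ proves $\psi$.

\emph{Ad (b):} By \cite[Section 4]{V26}, $A$ is a \kraj-theory. So it proves the false sentence ${\sf incon}(A)$ in every interpretation of \sot, while \sot\ does not prove that sentence.
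\end{proof}

Friedman's Theorem says that a consistent, finitely axiomatised, sequential theory faithfully interprets every c.e.\ theory that it interprets; see \cite{V05}. We see that sequentiality cannot be dropped from that theorem, nor from \kraj's.

\begin{rem}
Two features of $A$ are unavoidable. By \cite{V26} and \cite{K87}, no theory satisfying Theorem~\ref{main} is sequential. By \cite{V26}, any such theory proves a false $\Sigma_1$-sentence. So, for sound $V$, conservativity for $\Pi_1$ cannot be extended to $\Sigma_1$.
\end{rem}

We have only considered parameter-free interpretations.

\begin{ques}
Is every model of $A$ that is interpreted with parameters in a model of $A$ definably isomorphic to the ambient model?
\end{ques}

\begin{thebibliography}{99}
\bibitem{CK} C.C. Chang and H.J. Keisler. \emph{Model Theory}. Third edition, North-Holland, 1990.
\bibitem{CL} T. Colcombet and C. L\"oding. Transforming structures by set interpretations. \emph{Logical Methods in Computer Science}, 3(2), 2007.
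\bibitem{CV} W. Craig and R.L. Vaught. Finite axiomatizability using additional predicates. \emph{Journal of Symbolic Logic}, 23:289--308, 1958.
\bibitem{EZ} M. Engler and B. Zayton. Rigid theories. arXiv:2611.16067, 2026.
\bibitem{Fef} S. Feferman. Arithmetization of metamathematics in a general setting. \emph{Fundamenta Mathematicae}, 49:35--92, 1960.
\bibitem{Fei} L. Feiner. Hierarchies of Boolean algebras. \emph{Journal of Symbolic Logic}, 35:365--374, 1970.
\bibitem{HP} P. H\'ajek and P. Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.
\bibitem{K87} J. \kraj. A note on proofs of falsehood. \emph{Archiv f\"ur mathematische Logik und Grundlagenforschung}, 26:169--176, 1987.
\bibitem{PZ} F. Pakhomov and A. Zapryagaev. Multi-dimensional interpretations of Presburger Arithmetic in itself. \emph{Journal of Logic and Computation}, 30:1681--1693, 2020.
\bibitem{Per} M.G. Peretyat'kin. \emph{Finitely Axiomatizable Theories}. Consultants Bureau, 1997.
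\bibitem{V05} A. Visser. Faith \& Falsity. \emph{Annals of Pure and Applied Logic}, 131:103--131, 2005.
\bibitem{V26} A. Visser. Self-interpretations and \kraj-theories. arXiv:2611.18383, 2026.
\end{thebibliography}

\end{document}
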